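\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{statement}{\begin{quote}\centering\itshape}{\end{quote}}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}\mathsf{P}}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}

\title[Classification of consistent star--triangle transformations]{A converse to multi-dimensional consistency for TCD maps: classification of star--triangle transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
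We classify the analytic transformations of three scalar variables that are consistent on the four-dimensional cube, that is, that solve the functional Zamolodchikov tetrahedron equation. We make one nondegeneracy assumption: at every corner of a cube, no output is a superposition $F(h(x,a),b)$. No symmetry, rationality or Lax pair is assumed, and the eight transformations may all be different. Up to changes of variables there are exactly two solutions, the star--triangle transformations of electrical networks and of the Ising model. Both are evolutions of projective cluster variables of triple crossing diagram (TCD) maps, so for these systems consistency forces the TCD structure. For systems in general position with the symmetry of the cube, the only further solutions are linear. We also characterize the Miwa and Kashaev recurrences by consistency.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
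\tableofcontents

\section{Introduction}

A \emph{star--triangle transformation} replaces variables on three faces of a cube by variables on the three opposite faces. It is called \emph{multi-dimensionally consistent} if it can be imposed on all eight facets of a four-dimensional cube at once. This is the standard notion of integrability in discrete differential geometry~\cite{BS}, and the functional form of the tetrahedron equation~\cite{Zam,KKS}. Such transformations occur in three areas:
\begin{itemize}
\item \textbf{Electrical networks:} Kennelly's transformation of conductances~\cite{Ken}, related to spanning trees and to the discrete BKP equation of Miwa~\cite{Miwa}.
\item \textbf{The Ising model:} Onsager's transformation of couplings~\cite{Ons}, related to the spherical cosine law~\cite{PS14} and to the discrete CKP equation of Kashaev~\cite{Kas}.
\item \textbf{Incidence geometry:} Q-nets, Darboux maps and their reductions~\cite{BS,Sch}.
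\end{itemize}

Affolter, George, Glick and Ramassamy~\cite{AGGR} introduced \emph{TCD maps}, which are projective configurations on triple crossing diagrams, and deduced their consistency from Desargues' theorem. They observe that this framework contains every consistent geometric system with two-dimensional initial data found so far. This raises the converse question of whether other such systems exist. The purpose of this paper is to answer it for nondegenerate systems with one variable per face, with no geometric or algebraic assumption.

\subsection{Consistent systems and their curvature}

Let $x,a,b$ be the variables on the three faces at a corner of a cube, and let $x'=f(x,a,b)$ be the variable opposite to $x$. We call
\[
\frac{\partial}{\partial b}\left(\frac{\partial f/\partial a}{\partial f/\partial x}\right)
\]
a \emph{curvature}. It vanishes identically exactly when $f$ is locally a superposition $F(h(x,a),b)$. A system is \emph{curved} if no curvature vanishes identically, and \emph{flat} if all of them do.

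Write $x_{ij}$ for the variable on a square spanned by the directions $i,j$, and $T_k$ for the shift in direction $k$. The \emph{electrical system} and the \emph{Ising system} are
\begin{align}
T_kx_{ij}&=\frac{x_{ij}+x_{jk}+x_{ki}}{x_{ik}\,x_{jk}}, & x_{ji}&=-x_{ij},\label{eq:elec}\\
T_kx_{ij}&=\frac{x_{ij}-x_{ik}\,x_{jk}}{\sqrt{1-x_{ik}^2}\,\sqrt{1-x_{jk}^2}}, & x_{ji}&=x_{ij}.\label{eq:ising}
\end{align}
In~\eqref{eq:elec}, if $x_{ij},x_{jk},x_{ki}$ are the conductances of a star, then $-1/T_kx_{ij}$ is a conductance of the equivalent triangle. In~\eqref{eq:ising}, up to signs, the inputs are $\coth 2K$ for the couplings $K$ of a star, and the outputs are $\cosh 2L$ for the couplings $L$ of the triangle.

\subsection{The classification}

Our main result is Theorem~\ref{th:main}:

\begin{statement}
Every curved consistent system is, after a local change of variable on each square, the electrical system or the Ising system.
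\end{statement}

The eight cubes may carry eight different analytic relations, so the theorem covers systems with spectral parameters. It shows that all such parameters can be removed. In particular, neither system has an elliptic or $q$-deformation. This contrasts with two-dimensional systems, where the generic consistent equation is elliptic~\cite{ABS03,ABS09}.

We also show that flat systems in general position are linear. If a system has the symmetry of the cube, then it is either curved or flat, which gives Corollary~\ref{cor:iso}:

\begin{statement}
An isotropic consistent system in general position is linear, electrical or Ising.
\end{statement}

\subsection{TCD maps and cube recurrences}

The two systems are the compatibility conditions of Darboux maps, which are TCD maps. We obtain the following converse to the consistency theorem of~\cite{AGGR}; see Theorem~\ref{th:tcd}.

\begin{statement}
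The variables of a curved consistent system are, up to changes of variables, projective cluster variables of a TCD map.
\end{statement}

For equations with variables at the vertices, Corollary~\ref{cor:tau} shows that the recurrences of Miwa and Kashaev are the only homogeneous consistent cube recurrences that are curved.

\subsection{Related work and scope}

Adler, Bobenko and Suris classified nondegenerate consistent multi-affine equations on quadrilaterals~\cite{ABS03,ABS09} and consistent equations on octahedra~\cite{ABS12}. From the latter paper we take the general strategy of differentiating the consistency condition until variables separate. On cubes, the earlier classifications known to us start from an ansatz. Kashaev~\cite{Kas}, Sergeev~\cite{Ser}, and Kashaev, Korepanov and Sergeev~\cite{KKS} derive solutions from local Yang--Baxter equations of prescribed form. Tsarev and Wolf~\cite{TW} treat symmetric multi-affine vertex equations.

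The closest result is that of Petrera and Suris~\cite{PS17}. They consider power series $T_kx_{ij}=x_{ij}+(\text{higher order terms})$ and find~\eqref{eq:ising} as the only nontrivial consistent system. We do not assume a fixed point, which is why~\eqref{eq:elec} also appears. Their nondegeneracy assumptions differ from ours, so neither theorem contains the other.

The systems~\eqref{eq:elec} and~\eqref{eq:ising}, their linear problems and their relation to cluster algebras are known~\cite{Kas,Sch,BS,PS14,GK,KP,Aff}. What is new here is their uniqueness. We do not classify systems with several variables per square, or non-isotropic systems that are neither curved nor flat.

\subsection*{Organization of the paper}

Section~\ref{sec:background} gives the definitions and checks the two examples. Section~\ref{sec:natural} derives a bilinear identity from consistency and uses it to construct canonical coordinates. Section~\ref{sec:poly} shows that the problem is polynomial in these coordinates. Section~\ref{sec:class} proves the classification. Section~\ref{sec:flat} treats flat and isotropic systems, and Section~\ref{sec:tcd} gives the consequences for TCD maps and cube recurrences.

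\section{Background}\label{sec:background}

All functions are holomorphic; real-analytic systems are covered by complexification. We work near a generic point and shrink neighborhoods freely. Thus ``nonzero'' means ``not identically zero'', and the \emph{rank} of a family of functions is the generic rank of their differentials. A dot denotes the derivative of a function of one variable, and $\propto$ denotes equality up to a nonzero constant factor.

\subsection{Consistent systems}

The four-dimensional cube has $24$ two-dimensional faces, called \emph{squares}, and $8$ three-dimensional faces, called \emph{cubes}. A \emph{corner} is a triple of squares of one cube that meet at a vertex. We use the same letter for a square and its variable.

\begin{definition}[Consistent systems]\label{def:system}
A \emph{consistent system} is a connected complex $6$-manifold $\M$ with one function for each square, such that:
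\begin{enumerate}
\item The $24$ functions have rank $6$.
\item The six functions of each cube have rank $3$.
\item The three functions of each corner have rank $3$.
\end{enumerate}
It is \emph{in general position} if any three functions of a cube have rank $3$. Two systems are \emph{equivalent} if they agree on nonempty open sets, after a biholomorphism and an invertible change of variable on each square separately.
\end{definition}

By (2) and (3), the variables at a corner determine the other three variables of the cube. Moving along edges, we see that the six squares at any vertex determine all $24$. By (1), they are coordinates on $\M$.

\begin{remark}
In the tetrahedron equation
\[
R_{123}R_{145}R_{246}R_{356}=R_{356}R_{246}R_{145}R_{123},
\]
the eight factors sit on the eight cubes. The six inputs, six outputs and twelve intermediate values sit on the squares. Hence any solution with scalar variables, with equal or different factors, satisfies (1) and (2). Condition (3) says that each factor can be solved from every corner.
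\end{remark}

\subsection{Curvature}

Within a cube, a prime denotes the opposite square. For a corner $(x,a,b)$, regard $x'$ as a function of $x,a,b$ and put
\[
J_{xa}:=\frac{\partial_ax'}{\partial_xx'},\qquad J_{xb}:=\frac{\partial_bx'}{\partial_xx'}.
\]
Then $\dd x'$ is a multiple of $\dd x+J_{xa}\dd a+J_{xb}\dd b$. So $J_{xa}$ and $J_{xb}$ determine $x'$ up to a change of variable. Equality of mixed derivatives gives
\begin{equation}\label{eq:frob}
\partial_bJ_{xa}-\partial_aJ_{xb}=J_{xb}\,\partial_xJ_{xa}-J_{xa}\,\partial_xJ_{xb}.
\end{equation}

\begin{definition}[Curved and flat systems]
The \emph{curvature} of the ordered corner $(x,a,b)$ is $\partial_bJ_{xa}$. A consistent system is \emph{curved} if all its curvatures are nonzero, and \emph{flat} if they are all zero.
\end{definition}

Both properties are invariant under equivalence. General position means that all $J_{xa}$ are nonzero, so curved systems are in general position.

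We need a second family of functions. For a corner $(y,a,c)$, the squares $y,a',c'$ also form a corner. Hence there is a unique vector field
\[
\partial_y+v_{ya}\,\partial_a+v_{yc}\,\partial_c
\]
that annihilates $a'$ and $c'$. Its coefficients are functions of $y,a,c$, determined by
\begin{equation}\label{eq:row}
v_{ya}+J_{ac}v_{yc}+J_{ay}=0,\qquad v_{yc}+J_{ca}v_{ya}+J_{cy}=0.
\end{equation}
Let $\tilde J$ denote the functions $J$ of the neighboring corner $(y,a,c')$. Evaluating $\dd a+\tilde J_{ay}\dd y+\tilde J_{ac'}\dd c'$ on this vector field gives
\begin{equation}\label{eq:vJ}
v_{ya}(y,a,c)=-\tilde J_{ay}(y,a,c').
\end{equation}
In particular, $\partial_cv_{ya}$ is nonzero in a curved system.

\subsection{The electrical and Ising systems}

\begin{proposition}\label{prop:models}
The formulas~\eqref{eq:elec} and~\eqref{eq:ising} define curved consistent systems.
\end{proposition}

\begin{proof}
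For~\eqref{eq:elec}, put $S_{ijk}=x_{ij}+x_{jk}+x_{ki}$. Substitution gives
\begin{equation}\label{eq:pf}
T_lT_kx_{ij}=\frac{x_{kl}\,(x_{ij}x_{kl}-x_{ik}x_{jl}+x_{il}x_{jk})}{S_{ikl}\,S_{jkl}},
\end{equation}
which is symmetric in $k$ and $l$. With $(p,q,r)=(x_{ij},x_{jk},x_{ki})$, the relation on a cube reads $p'=-(p+q+r)/(qr)$ and its permutations. It is invariant under
\[
(p,p',q,q',r,r')\longmapsto(p',p,1/q,1/q',1/r,1/r').
\]
So it has the same form at all corners, and there $J_{pq}=-(p+r)/q$.

For~\eqref{eq:ising}, let the $x_{ij}$ be small. Take a basis $\psi_1,\dots,\psi_4$ of $\C^4$ and the symmetric form with $\langle\psi_i,\psi_i\rangle=1$ and $\langle\psi_i,\psi_j\rangle=x_{ij}$. Identify vertices with subsets $I\subset\{1,2,3,4\}$. To the edge from $I$ to $I\cup\{i\}$, attach the normalized projection of $\psi_i$ orthogonal to all $\psi_s$ with $s\in I$. To a square, attach the scalar product of the two edges at its lowest vertex. Since projections can be done in stages,
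\begin{equation}\label{eq:gram}
T_j\psi_i=\frac{\psi_i-x_{ij}\psi_j}{\sqrt{1-x_{ij}^2}}
\end{equation}
holds on every square, and~\eqref{eq:ising} follows on every cube. With $(p,q,r)$ as before and $\hat q=\sqrt{-1}\,q/\sqrt{1-q^2}$, the relation on a cube is invariant under
\[
(p,p',q,q',r,r')\longmapsto(p',p,\hat q,\hat q',\hat r,\hat r').
\]
This is checked using $(1-q'^2)(1-p^2)(1-r^2)=1-p^2-q^2-r^2+2pqr$. Again the relation has the same form at all corners, and $J_{pq}=(pq-r)/(1-q^2)$. In both cases $\partial_rJ_{pq}\neq0$.
\end{proof}

\section{The bilinear identity and natural coordinates}\label{sec:natural}

In this section we differentiate the consistency condition and construct a canonical affine structure on each square. Fix a vertex and an ordering $(i,j,k,l)$ of the four directions. Let $T_i$ denote the shift away from this vertex, and name the six squares at the vertex
\begin{equation}\label{eq:names}
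x=x_{kl},\quad y=x_{ij},\quad a=x_{ik},\quad b=x_{il},\quad c=x_{jk},\quad d=x_{jl}.
\end{equation}
The four corners at the vertex are $(x,a,b)$, $(x,c,d)$, $(y,a,c)$ and $(y,b,d)$. Two squares lie together in at most one of them, so the notation $J_{xa}$, $v_{ya}$ is unambiguous. Every statement below holds for all vertices and all orderings.

\begin{proposition}[Bilinear identity]
In every consistent system,
\begin{equation}\label{eq:E}
J_{xa}v_{ya}+J_{xb}v_{yb}=J_{xc}v_{yc}+J_{xd}v_{yd}.
\end{equation}
Consequently,
\begin{equation}\label{eq:two}
\partial_bJ_{xa}\cdot\partial_cv_{ya}=\partial_cJ_{xd}\cdot\partial_bv_{yd},\qquad
\partial_aJ_{xb}\cdot\partial_dv_{yb}=\partial_dJ_{xc}\cdot\partial_av_{yc}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be the left side of~\eqref{eq:E}, and consider the vector field
\[
\xi=\partial_y+v_{ya}\partial_a+v_{yb}\partial_b+v_{yc}\partial_c+v_{yd}\partial_d-Z\,\partial_x
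\]
on $\M$. By construction it annihilates $T_ja$, $T_jb$, $T_ic$, $T_id$ and $T_ix$. The squares $T_ix,T_ic,T_id$ form a corner of a cube containing $T_iT_jx$, so $\xi$ annihilates $T_iT_jx$. The squares $T_iT_jx,T_ja,T_jb$ form a corner of a cube containing $T_jx$, so $\xi$ annihilates $T_jx$. This says that $Z$ equals the right side of~\eqref{eq:E}.

Applying $\partial_b\partial_c$ kills the second and third terms of~\eqref{eq:E}. Applying $\partial_a\partial_d$ kills the first and fourth. This gives~\eqref{eq:two}.
\end{proof}

From here until the end of Section~\ref{sec:class}, the system is curved.

\begin{proposition}[Natural coordinates]\label{prop:natural}
At each vertex, the six squares have coordinates, unique up to affine changes, with the following property. For every ordered corner $(x,a,b)$ at the vertex, $J_{xa}$ is an affine function of $x$, and $\partial_bJ_{xa}$ depends only on $a$.
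\end{proposition}

\begin{proof}
All factors in~\eqref{eq:two} are nonzero. In each equation, any two variables occur together in at most one factor. Taking mixed derivatives of logarithms shows that each factor is a product of three functions of one variable.

Hence there is a coordinate on $b$, unique up to affine changes, in which $J_{xa}$ is an affine function of $b$. We call it \emph{adapted} to $J_{xa}$. Likewise there is a coordinate on $c$ adapted to $v_{ya}$. Comparing the dependence on $c$ in the first equation of~\eqref{eq:two}, we see that
\begin{equation}\label{eq:same}
\text{the same coordinate on $c$ is adapted to $v_{ya}$ and to $J_{xd}$.}
\end{equation}

Now consider neighboring corners $(y,a,c)$ and $(y,a,c')$. Let $U(c)$ be adapted to $v_{ya}$, and let $\tilde U(c')$ be adapted to $\tilde J_{ay}$. In both affine functions, the slope is a function of $y$ times a function of $a$. Therefore~\eqref{eq:vJ} takes the form
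\begin{equation}\label{eq:affine}
\tilde U=g(y)\,h(a)\,U+H(y,a).
\end{equation}
With $U$ as the coordinate on $c$, this gives
\[
J_{ca}=\frac{\dot h}{h}\,U+\frac{\partial_aH}{gh},\qquad J_{cy}=\frac{\dot g}{g}\,U+\frac{\partial_yH}{gh}.
\]
So $J_{ca}$ and $J_{cy}$ are affine in $U$, and the curvatures $\partial_yJ_{ca}$ and $\partial_aJ_{cy}$ do not depend on $U$. Call a coordinate on $c$ with these properties \emph{natural} at the corner $(y,a,c)$. A change $U\mapsto\phi(U)$ multiplies the two curvatures by $\dot\phi(U)$. Since they are nonzero, a natural coordinate is unique up to affine changes.

Solving~\eqref{eq:affine} for $U$ gives a relation of the same form, so $\tilde U$ is natural at $(y,a,c')$. The corners were arbitrary. Thus every coordinate adapted to some $v$ or some $J$ is natural at the corresponding corner. By~\eqref{eq:same}, the two corners at a vertex that contain $c$ have the same natural coordinate on $c$.

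In these coordinates, $\partial_bJ_{xa}$ is independent of $x$ because $x$ is natural. It is independent of $b$ because $b$ is adapted to $J_{xa}$.
\end{proof}

The natural coordinate of a square depends on the vertex. For example, in the electrical system it is $q$ at one vertex and $1/q$ at the next.

\section{Polynomial form and degrees}\label{sec:poly}

We now fix a vertex and use natural coordinates. The goal of this section is to attach a degree in $\{0,1,2\}$ to each direction. Define $P_{xa}(a):=1/\partial_bJ_{xa}$.

\begin{lemma}\label{lem:form}
There are affine functions $m_s,n_s$ of $x$, functions $\kappa_s,\lambda_s$ of $y$, for $s\in\{a,b,c,d\}$, and nonzero functions $\rho,\sigma$ of $y$, such that
\begin{equation}\label{eq:form}
\begin{aligned}
J_{xa}&=(b+m_aa+n_a)/P_{xa}, &\qquad v_{ya}&=P_{xa}\,(\rho c+\kappa_aa+\lambda_a),\\
J_{xb}&=(a+m_bb+n_b)/P_{xb}, & v_{yb}&=P_{xb}\,(\sigma d+\kappa_bb+\lambda_b),\\
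J_{xc}&=(d+m_cc+n_c)/P_{xc}, & v_{yc}&=P_{xc}\,(\sigma a+\kappa_cc+\lambda_c),\\
J_{xd}&=(c+m_dd+n_d)/P_{xd}, & v_{yd}&=P_{xd}\,(\rho b+\kappa_dd+\lambda_d).
\end{aligned}
\end{equation}
They satisfy
\begin{equation}\label{eq:quad}
m_s\kappa_s=0,\qquad \kappa_a+\kappa_b=\kappa_c+\kappa_d=0,\qquad \rho m_a=\sigma m_c,\qquad \sigma m_b=\rho m_d,
\end{equation}
\begin{equation}\label{eq:lin}
\begin{aligned}
m_a\lambda_a+n_a\kappa_a+\lambda_b&=\sigma n_c, &\qquad m_c\lambda_c+n_c\kappa_c+\lambda_d&=\rho n_a,\\
m_b\lambda_b+n_b\kappa_b+\lambda_a&=\rho n_d, & m_d\lambda_d+n_d\kappa_d+\lambda_c&=\sigma n_b,
\end{aligned}
\end{equation}
\begin{equation}\label{eq:F}
P_{xb}(b)-P_{xa}(a)=(\dot m_aa+\dot n_a)(a+m_bb+n_b)-(\dot m_bb+\dot n_b)(b+m_aa+n_a).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:two}, $\partial_cv_{ya}/P_{xa}=\partial_bv_{yd}/P_{xd}$. The two sides share only the variable $y$, so both equal a function $\rho(y)$. The second equation of~\eqref{eq:two} defines $\sigma(y)$ in the same way. Integrating, we obtain~\eqref{eq:form} with functions $\alpha_s(x,s)$ in place of $m_ss+n_s$ and functions $\beta_s(y,s)$ in place of $\kappa_ss+\lambda_s$. Each $\alpha_s$ is affine in $x$. The identity~\eqref{eq:E} becomes
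\[
(b+\alpha_a)(\rho c+\beta_a)+(a+\alpha_b)(\sigma d+\beta_b)=(d+\alpha_c)(\sigma a+\beta_c)+(c+\alpha_d)(\rho b+\beta_d).
\]
Applying $\partial_a\partial_b$, $\partial_c\partial_d$, $\partial_a\partial_c$ and $\partial_b\partial_d$ gives
\[
\partial_a\beta_a=-\partial_b\beta_b,\quad \partial_c\beta_c=-\partial_d\beta_d,\quad
\rho\,\partial_a\alpha_a=\sigma\,\partial_c\alpha_c,\quad \sigma\,\partial_b\alpha_b=\rho\,\partial_d\alpha_d.
\]
Hence $\alpha_s$ and $\beta_s$ are affine in $s$. Now~\eqref{eq:quad} and~\eqref{eq:lin} are the coefficients of the quadratic and linear monomials in $a,b,c,d$, and~\eqref{eq:F} is~\eqref{eq:frob}.
\end{proof}

\begin{lemma}\label{lem:deg}
The functions $P_{xa}$ and $P_{xc}$ are polynomials of the same degree $\delta\leq2$.
\begin{enumerate}
\item If $\delta=2$, then $\dot m_a,\dot m_c\neq0$, $\kappa_a=\kappa_c=0$ and $\rho\propto\sigma$.
\item If $\delta\leq1$, then $\dot m_a=\dot m_c=0$, $\dot P_{xa}=-\dot n_a$, $\dot P_{xc}=-\dot n_c$, and
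\begin{equation}\label{eq:kappa}
\dot n_a\kappa_a=\sigma\dot n_c,\qquad \dot n_c\kappa_c=\rho\dot n_a.
\end{equation}
\item If $\delta=1$, then all four $m_s$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:F}, $P_{xa}$ is a polynomial of degree at most $2$ whose $a^2$-coefficient is $-\dot m_a$. The same holds for $c$. So~\eqref{eq:quad} shows that if one degree is $2$, then so is the other, and (1) holds.

Otherwise $\dot m_a=\dot m_c=0$, and differentiating the first line of~\eqref{eq:lin} in $x$ gives~\eqref{eq:kappa}. Thus either $\dot n_a=\dot n_c=0$, or $\dot n_a,\dot n_c,\kappa_a,\kappa_c$ are all nonzero. In the second case all $\kappa_s$ are nonzero by~\eqref{eq:quad}, so all $m_s$ vanish.

It remains to show that $\dot P_{xa}=-\dot n_a$; the proof for $c$ is the same. Differentiating~\eqref{eq:F} in $a$ gives
\[
-\dot P_{xa}=\dot n_a-m_a(\dot m_bb+\dot n_b).
\]
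If $m_a=0$, we are done. If $m_a\neq0$, then $\dot m_b=0$, because the left side is independent of $b$. Also $\kappa_a=0$, so $\kappa_b=0$. The alternative above, with $b,d$ in place of $a,c$, then gives $\dot n_b=0$.
\end{proof}

\begin{lemma}\label{lem:index}
We have $P_{ac}\propto P_{xc}$. Consequently, the degree of $P_{st}$ depends only on the direction shared by the squares $s$ and $t$.
\end{lemma}

\begin{proof}
In the first equation of~\eqref{eq:row}, both $v_{ya}$ and $J_{ay}$ are polynomials in $c$. Hence so is
\[
J_{ac}v_{yc}=\frac{P_{xc}(c)}{P_{ac}(c)}\,\bigl(y+\alpha(a,c)\bigr)(\sigma a+\kappa_cc+\lambda_c),
\]
where $\alpha$ is a polynomial. For generic $(y,a)$, the last two factors do not vanish at any root of $P_{ac}$. So $P_{ac}$ divides $P_{xc}$. Exchanging $i$ and $l$ exchanges $a$ and $x$, which gives the reverse divisibility.

The degree of $P_{x_{kl}x_{kj}}$ is therefore unchanged when $l$ is replaced by $i$. By Lemma~\ref{lem:deg}, it is also unchanged when $j$ is replaced by $i$. So it depends only on $k$.
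\end{proof}

\begin{definition}[Degrees]
The \emph{degree} $\delta_k$ of the direction $k$ at the vertex is the degree of $P_{st}$ for any two squares $s,t$ at the vertex that share the direction $k$.
\end{definition}

Thus $P_{xa}\propto P_{ca}$ and $P_{xc}\propto P_{ac}$ have degree $\delta_k$, while $P_{ay}$ and $P_{cy}$ have degrees $\delta_i$ and $\delta_j$.

\section{The classification}\label{sec:class}

We treat the three possible degrees in turn, using~\eqref{eq:row} at the corner $(y,a,c)$.

\subsection{Degree zero}

\begin{lemma}\label{lem:zero}
The degrees $\delta_i,\delta_j,\delta_k$ are not all zero.
\end{lemma}

\begin{proof}
Suppose they are. Then $v_{ya}$ and $v_{yc}$ are affine in $(a,c)$. By Lemma~\ref{lem:deg}(2), $J_{ac}$ and $J_{ay}$ are affine functions of $(c,y)$ that do not depend on $a$. Since $\partial_av_{yc}\neq0$, the coefficient of $ac$ in~\eqref{eq:row} shows that $J_{ac}$ does not depend on $c$. So $J_{ac}=s(y)$, and likewise $J_{ca}=t(y)$, where $s$ and $t$ have degree one.

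For fixed $y$, the forms $\dd a'$ and $\dd c'$ are multiples of $\dd a+s\,\dd c$ and $\dd c+t\,\dd a$. The form $\dd c+J_{ca}\dd a+J_{cy}\dd y$ is closed by~\eqref{eq:frob}, so we may take it to be $\dd c'$. At the neighboring corner $(y,a,c')$ we then have
\[
\tilde J_{c'a}=-t,\qquad \tilde J_{ac'}=\frac{s}{1-st}.
\]
Both must be affine functions of the natural coordinate of $y$ at that corner; this does not depend on the coordinates used for $a$ and $c'$. Hence $s/(1-st)$ is an affine function of $t$. This is impossible, because it is nonzero and tends to $0$ as $y\to\infty$.
\end{proof}

\subsection{Degree one: the electrical system}

\begin{proposition}\label{prop:one}
If $\delta_k=1$, then $\delta_i=\delta_j$. If all four degrees equal $1$, then, after changes of variables, \eqref{eq:elec} holds on the four cubes at the vertex.
\end{proposition}

\begin{proof}
Translate $a$ and $c$ so that $P_{ca}\propto a$ and $P_{ac}\propto c$. Put $P=P_{ay}$ and $Q=P_{cy}$. Apply Lemma~\ref{lem:deg} with $a$, and then $c$, in the role of $x$. It shows that $P$ and $Q$ have degree at most one, and that
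\[
J_{ac}=-\frac{a+s}{c},\quad J_{ca}=-\frac{c+t}{a},\quad
J_{ay}=\frac{c-\dot Pa+\mathrm{const}}{P},\quad J_{cy}=\frac{a-\dot Qc+\mathrm{const}}{Q},
\]
where $s(y)$ and $t(y)$ have degree one. By~\eqref{eq:form}, $v_{ya}=aV$ and $v_{yc}=cW$ with $V,W$ affine in $(a,c)$. The equations~\eqref{eq:row} become
\begin{equation}\label{eq:VW}
a(V-W)-sW+J_{ay}=0,\qquad c(W-V)-tV+J_{cy}=0.
\end{equation}
So $g:=V-W$ depends only on $y$, and $g\,(ta+sc+st)+tJ_{ay}-sJ_{cy}=0$. The coefficients of $a$ and $c$ give two expressions for $g$. Equating them, we get
\[
\frac{\dot P+t/s}{P}+\frac{\dot Q+s/t}{Q}=0.
\]
If exactly one of $P,Q$ were constant, the left side would have a nonzero limit as $y\to\infty$. Hence $\delta_i=\delta_j$.

Now let all degrees be $1$. By~\eqref{eq:kappa} and its analogue for $b,d$, we have $\kappa_a,\kappa_d\propto\sigma$ and $\kappa_b,\kappa_c\propto\rho$. Since $\kappa_a+\kappa_b=0$, we get $\sigma\propto\rho$. By~\eqref{eq:lin}, the $\lambda_s$ are also constant multiples of $\rho$. Therefore
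\begin{equation}\label{eq:rho}
v_{ya}/\rho,\quad v_{yb}/\rho,\quad v_{yc}/\rho,\quad v_{yd}/\rho\quad\text{do not depend on $y$.}
\end{equation}
Write the first equation of~\eqref{eq:VW} as $s\cdot(W/\rho)-(g/\rho)\,a=J_{ay}/\rho$. For all $y$, the right side is a multiple of one fixed affine function that involves $c$. Since $s$ is not constant, $(g/\rho)\,a$ is a multiple of that function too. So $g=0$, and
\[
V=W=J_{ay}/s=J_{cy}/t.
\]

Define constants $\ell_a\neq0$, $K$, $r$ by $s=(y+K)/\ell_a$ and $P\propto y+r$. Then
\[
J_{ay}=-\frac{\ell_aa+\ell_cc+K_1}{\ell_a(y+r)}
\]
for constants $\ell_c\neq0$ and $K_1$, and~\eqref{eq:frob} gives $K_1=K-r$. Put $\ell=\ell_aa+\ell_cc+K$. Up to a change of variable on $a'$,
\[
a'=\frac{y+\ell}{c\,(y+r)},\qquad\text{and}\qquad V=-\frac{\ell-r}{(y+r)(y+K)}.
\]
The same computation for $c'$ gives data $\tilde\ell,\tilde K,\tilde r$ with the same $V$. Thus $\ell-r=\tilde\ell-\tilde r$ and $K+r=\tilde K+\tilde r$. The constant term of the first equality is $K-r=\tilde K-\tilde r$. Hence $r=\tilde r$ and $\ell=\tilde\ell$.

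So all polynomials attached to a square have the same root, which we move to $0$. Each corner then has one affine function $\Lambda$ of its three variables, defined up to a factor. Each output is $\Lambda$ divided by the product of the other two inputs. If the function of $(y,a,c)$ is written as $y+\ell(a,c)$, then
\begin{equation}\label{eq:V}
\frac{v_{ya}}{a}=\frac{v_{yc}}{c}=-\frac{\ell(a,c)}{y\,(y+\ell(0,0))}.
\end{equation}

It remains to compare the four corners. By~\eqref{eq:rho} and~\eqref{eq:V}, the two corners containing $y$ have the same constant term, when $y$ has coefficient one. The same holds for $x$. After rescaling $a,b,c,d$, the functions of the corners containing $x$ are therefore $x+a-b+K_0$ and $x+c-d+K_0$. This gives
\[
aJ_{xa}-cJ_{xc}=b-d,\qquad bJ_{xb}-dJ_{xd}=c-a,
\]
and~\eqref{eq:E} becomes $(b-d)\,v_{ya}/a=(a-c)\,v_{yb}/b$. By~\eqref{eq:V}, the functions of the corners containing $y$ are $y+\theta(c-a)$ and $y+\theta(d-b)$, with the same constant $\theta$. They have no constant term, so by symmetry $K_0=0$. Rescale $y$ so that $\theta=1$. With the names~\eqref{eq:names} and $x_{ji}=-x_{ij}$, the four functions $\Lambda$ are now the numerators in~\eqref{eq:elec}, up to sign.
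\end{proof}

\subsection{Degree two: the Ising system}

\begin{proposition}\label{prop:two}
If $\delta_k=2$, then $P_{ay}\propto P_{cy}$, so $\delta_i=\delta_j$. If all four degrees equal $2$, then, after changes of variables, \eqref{eq:ising} holds on the four cubes at the vertex.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:deg}(1), $\kappa_a=\kappa_c=0$, and we can translate $a$ and $c$ so that $\dot n_a=\dot n_c=0$. Differentiating the first line of~\eqref{eq:lin} in $x$ gives $\lambda_a=\lambda_c=0$. Thus
\[
v_{ya}=\rho\,c\,P_{xa}(a),\qquad v_{yc}=\sigma\,a\,P_{xc}(c).
\]
Write $J_{ac}=(y+\alpha(a,c))/P_{ac}$ and $J_{ay}=(c+\beta(a,y))/P_{ay}$, where $\alpha$ and $\beta$ are affine in each variable. Let $P_{xc}=rP_{ac}$ with $r$ constant. The first equation of~\eqref{eq:row} is
\begin{equation}\label{eq:star}
\rho\,c\,P_{xa}(a)+r\sigma\,a\,\bigl(y+\alpha(a,c)\bigr)+\frac{c+\beta(a,y)}{P_{ay}(y)}=0.
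\end{equation}
This is a polynomial identity in $a$ and $c$. At $a=0$ it gives $\rho P_{xa}(0)P_{ay}=-1$. Symmetrically, $\sigma P_{xc}(0)P_{cy}=-1$. Since $\rho\propto\sigma$, we get $P_{ay}\propto P_{cy}$.

Now let all degrees be $2$. Then each square has a single quadratic polynomial, up to a factor. At $c=0$, equation~\eqref{eq:star} gives $\beta=\theta a\,(y+\alpha(a,0))$ with a constant $\theta\neq0$. Since $\beta$ is affine in $a$, there are constants $y_0,\mu,\nu$ with
\[
\beta=\theta a\,(y-y_0),\qquad \alpha=-y_0+c\,(\mu a+\nu).
\]
Equation~\eqref{eq:frob} for $J_{ac}$ and $J_{ay}$ now reads
\[
P_{ay}(y)-P_{ac}(c)=\mu c^2-\theta(y-y_0)^2-\theta\nu\,c\,(y-y_0).
\]
Hence $\nu=0$, $P_{ac}=p-\mu c^2$ and $P_{ay}=p-\theta(y-y_0)^2$. The constant $p$ is nonzero because $P_{xc}(0)\neq0$.

So the polynomial of $c$ has two distinct roots, and the origin chosen above is their midpoint. The same is true for every square. Normalize all six coordinates so that the roots are $\pm1$. Then $y_0=0$ and $\mu=\theta=p$. With $\epsilon_a=1/p$,
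\[
J_{ac}=\frac{\epsilon_ay+ac}{1-c^2},\qquad J_{ay}=\frac{\epsilon_ac+ay}{1-y^2},\qquad\text{so}\qquad
a'=\frac{a+\epsilon_acy}{\sqrt{1-c^2}\sqrt{1-y^2}}
\]
up to a change of variable. The coefficients of $c$, $a^2c$ and $a$ in~\eqref{eq:star} give in turn
\[
v_{ya}=-\epsilon_a\frac{c\,(1-a^2)}{1-y^2},\qquad v_{yc}=-\epsilon_a\frac{a\,(1-c^2)}{1-y^2},\qquad \epsilon_a^2=1.
\]
Exchanging $a$ and $c$ shows that $\epsilon_a=\epsilon_c$. So each corner carries one sign $\epsilon_{ijk}$.

The coefficient of $bc$ in~\eqref{eq:E} gives $\epsilon_{ikl}\epsilon_{ijk}=\epsilon_{jkl}\epsilon_{ijl}$. Changing the sign of a square changes the signs of its two corners, and any two corners share a square. So all four signs can be made $-1$, which is~\eqref{eq:ising}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Every curved consistent system is equivalent to exactly one of the electrical system~\eqref{eq:elec} and the Ising system~\eqref{eq:ising}.
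\end{theorem}

\begin{proof}
By Lemma~\ref{lem:zero}, some direction has positive degree. By Propositions~\ref{prop:one} and~\ref{prop:two}, the other three degrees are equal. They are positive by Lemma~\ref{lem:zero}. Starting again from one of these three directions, we see that all four degrees equal $1$ or all equal $2$. The two propositions then identify the $18$ squares of the four cubes at the vertex with those of one of the two models.

The remaining six squares have the form $T_iT_jx$. Such a square is a function of $T_ix,T_ic,T_id$, and also of $T_jx,T_ja,T_jb$. The differentials of these two triples span two three-dimensional spaces. Their sum contains the differentials of five squares at one vertex, namely $T_iT_jx$, $T_ic$, $T_id$, $T_ja$ and $T_jb$. So the two spaces meet in a line. This line contains the differential of $T_iT_jx$, both in our system and in the model. Hence the two functions differ by a change of variable.

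Finally, the degrees are invariant under equivalence, because natural coordinates are unique up to affine changes. They equal $1$ for~\eqref{eq:elec} and $2$ for~\eqref{eq:ising}.
\end{proof}

\section{Flat and isotropic systems}\label{sec:flat}

We now treat the opposite extreme. A consistent system is \emph{linear} if it is equivalent to one given by $24$ linear forms on $\C^6$.

\begin{proposition}\label{prop:flat}
Every flat consistent system in general position is linear.
\end{proposition}

\begin{proof}
At a corner $(x,a,b)$, equation~\eqref{eq:frob} gives $\partial_x\log J_{xa}=\partial_x\log J_{xb}$. The left side is independent of $b$ and the right side of $a$. Hence there is a coordinate on $x$ in which $J_{xa}$ depends only on $a$ and $J_{xb}$ only on $b$. By~\eqref{eq:vJ}, every $v_{ya}$ is then a function of $y$ times a function of $a$.

Choose such coordinates on the three squares of a corner $(y,a,c)$. In the first equation of~\eqref{eq:row}, only $v_{ya}$ can depend on $a$, so it does not. Likewise $v_{yc}$ does not depend on $c$. The same equation then shows that $J_{ac}$ is constant. By symmetry all $J$, and hence all $v$, of this corner are constant.

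In~\eqref{eq:E}, only $J_{xa}v_{ya}$ can depend on $a$, so it does not. Thus the coordinates on $a$ chosen at $(x,a,b)$ and at $(y,a,c)$ differ by an affine change. So one choice of six coordinates makes all $J$ at the vertex constant, and $18$ of the squares become linear forms. As in the proof of Theorem~\ref{th:main}, the differential of each remaining square lies in a fixed line. So that square is a function of a linear form.
\end{proof}

\begin{definition}[Isotropic systems]
A consistent system is \emph{isotropic} if every combinatorial isomorphism between two of its cubes, equal or not, identifies their relations on some open sets, up to changes of variables on the squares.
\end{definition}

The proof of Proposition~\ref{prop:models} shows that~\eqref{eq:elec} and~\eqref{eq:ising} are isotropic.

\begin{corollary}\label{cor:iso}
Every isotropic consistent system in general position is linear, or equivalent to~\eqref{eq:elec} or~\eqref{eq:ising}.
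\end{corollary}

\begin{proof}
Any ordered corner is mapped to any other by an isomorphism of cubes. So the system is flat or curved. Apply Proposition~\ref{prop:flat} or Theorem~\ref{th:main}.
\end{proof}

\section{TCD maps and cube recurrences}\label{sec:tcd}

\subsection{Consistent systems as cluster structures of TCD maps}

We recall two definitions from~\cite{AGGR}. Let $G$ be a planar bipartite graph with trivalent black vertices. A \emph{TCD map} sends the white vertices of $G$ to a projective space, so that the three neighbors of each black vertex go to distinct collinear points. After lifting the points to vectors, each black vertex carries a linear relation, whose coefficients are weights on its edges. The \emph{projective cluster variable} of a face of degree $2m$ is $(-1)^{m+1}$ times the alternating product of the weights around it.

A \emph{Darboux map}~\cite{Sch} assigns a point to each edge of a cubical complex, so that the four points of each square are collinear. It is a TCD map on any disk made of squares, in the following known way~\cite{Aff}. Put a white vertex on each edge and two black vertices in each square. Join both black vertices to one pair of opposite sides, and join each of them to one of the other two sides. Each square then contains one face of degree four. We call its projective cluster variable the \emph{cluster variable of the square}. Using the other pair of sides is a spider move, which inverts this variable.

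\begin{theorem}\label{th:tcd}
For every curved consistent system, there is a family of Darboux maps from the edges of the four-dimensional cube to $\CP^3$, parametrized by an open subset of $\M$, with the following property. On each square, the variable of the system and the cluster variable differ by an invertible change of variable.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, it suffices to treat the two models. For~\eqref{eq:ising}, use the vectors~\eqref{eq:gram}. With $x=x_{ij}$ and $u=\sqrt{1-x^2}$, the relations at the two black vertices of a square are
\[
u\,T_j\psi_i-\psi_i+x\,\psi_j=0,\qquad T_j\psi_i-u\,\psi_i+x\,T_i\psi_j=0.
\]
So the cluster variable is $(x^2-1)^{\pm1}$.

For~\eqref{eq:elec}, attach vectors $\theta\in\C^4$ to the vertices by the Moutard equation $\theta_{ij}=\theta+(\theta_i-\theta_j)/x_{ij}$, starting from generic $\theta,\theta_1,\dots,\theta_4$. This is well defined, because on each cube all three routes give
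\[
\theta_{ijk}=(x_{jk}\theta_i+x_{ki}\theta_j+x_{ij}\theta_k)/S_{ijk}.
\]
The edge vectors $\psi_i=\theta_i-\theta$ satisfy
\[
x\,T_j\psi_i-\psi_i+(1+x)\psi_j=0,\qquad T_j\psi_i-x\,\psi_i-(1+x)T_i\psi_j=0.
\]
So the cluster variable is $(-x^2)^{\pm1}$.
\end{proof}

\subsection{The Miwa and Kashaev recurrences}

A \emph{cube recurrence} has a variable $\tau_I\in\C^*$ at each vertex $I\subset\{1,2,3,4\}$, and one analytic equation on each cube, locally solvable for each of its eight variables. It is \emph{consistent} if the eleven values $\tau_I$ with $|I|\leq2$ can be prescribed freely. It is \emph{homogeneous} if the equations are invariant under the rescalings $\tau_I\mapsto t_0\,\tau_I\prod_{i\in I}t_i$.

For a consistent homogeneous recurrence, the quantities
\[
Y=\frac{\tau_I\,\tau_{I\cup\{i,j\}}}{\tau_{I\cup\{i\}}\,\tau_{I\cup\{j\}}}
\]
on the squares determine $\tau$ up to rescaling. They have rank $11-5=6$ in total, and rank $7-4=3$ on each cube and each corner. So they form a consistent system. We call the recurrence \emph{curved} if this system is curved.

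There are two classical examples. \emph{Miwa's recurrence} is
\[
\tau\tau_{ijk}=\tau_i\tau_{jk}-\tau_j\tau_{ik}+\tau_k\tau_{ij},\qquad i<j<k.
\]
By~\eqref{eq:elec} and~\eqref{eq:pf}, its $Y$ are the variables $x_{ij}$, $i<j$, of the electrical system. \emph{Kashaev's recurrence} is, up to signs, the vanishing of Cayley's $2\times2\times2$ hyperdeterminant. It is the relation among the principal minors of a symmetric $3\times3$ matrix~\cite{HS}. For the principal minors of the Gram matrix in Proposition~\ref{prop:models}, the $Y$ are the quantities $1-x_{ij}^2$ of the Ising system.

\begin{corollary}\label{cor:tau}
Every curved consistent homogeneous cube recurrence is locally obtained from that of Miwa or Kashaev by a substitution $\tau_I\mapsto c_I\tau_I^{\gamma}$, with nonzero constants $c_I$ and $\gamma$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}, each $Y$ is a function of the corresponding quantity $Y^0$ of a solution $\tau^0$ of one of the two examples. On each cube,
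\[
\log T_kY_{ij}-\log Y_{ij}=\log T_jY_{ik}-\log Y_{ik},
\]
and the same holds for $Y^0$. By general position, the differentials of these four variables satisfy only one linear relation. So the ratio $\dd\log Y/\dd\log Y^0$ is the same function on the four squares. On each square it depends only on that square's variable, so it is a constant $\gamma$. Any two squares with a common edge occur in such a relation, so $\gamma$ is the same on all squares.

Hence $\log\tau-\gamma\log\tau^0$ has constant second differences on all squares. It is therefore a constant vector plus a rescaling, and the rescaling can be absorbed into $\tau^0$.
\end{proof}

\end{document}
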